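\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),leftmargin=0.8cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mfk}{\mathfrak{k}}
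\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\bk}{\bar{\mathfrak{k}}}
\newcommand{\bt}{\bar{\mathfrak{t}}}
\newcommand{\dds}{\frac{d}{ds}\Big|_{s=0}}

\title{Extremal metrics on blowups via the Mabuchi functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dervan and Sektnan proved that the blowup at a point of an extremal K\"ahler
manifold, or of a small deformation of one, carries an extremal metric in classes
with small exceptional divisor exactly when it is relatively K-stable. They also
described this condition through geometric invariant theory. We give a short proof
of these results. A first-order gluing construction produces a finite-dimensional
family of metrics, in which every critical point of the Mabuchi functional is
extremal. On this family the Mabuchi functional differs by a bounded amount from an
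explicit convex function whose slopes at infinity are relative Donaldson--Futaki
invariants, so stability forces a minimum. No asymptotic expansion of the solutions
is needed, all dimensions are treated together, and projectivity is never used.
\end{abstract}

\maketitle

\section{Introduction}

The Yau--Tian--Donaldson programme aims to decide by algebraic geometry which
K\"ahler classes contain a \emph{constant scalar curvature K\"ahler (cscK) metric},
or more generally an \emph{extremal metric}. For extremal metrics the relevant
notion is \emph{relative K-stability} \cite{Sz07}. The general existence theorems
now available assume uniform versions of stability (see for example \cite{Tru}).
Blowups form one of the few settings in which K-stability itself is known to
suffice, and in which it reduces to a finite-dimensional condition.

Arezzo--Pacard \cite{AP1,AP2} and Arezzo--Pacard--Singer \cite{APS} constructed
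cscK and extremal metrics on blowups by gluing, and found that automorphisms
obstruct the construction. Sz\'ekelyhidi \cite{Sz12,Sz15} computed the obstruction
to high order and matched it with K-stability for cscK metrics in dimension at least
three; see Datar \cite{Dat} for surfaces. The general case is due to Dervan--Sektnan
\cite{DS}, who relate the obstruction to a moment map for a Weil--Petersson form on
the base of the universal blowup. To our knowledge theirs is the only proof. The
later pluripotential approach of Boucksom--Jonsson--Trusiani \cite{BJT} covers
centres invariant under a maximal torus, where there is no obstruction. Here we give
a simpler proof of the general case.

Let $X$ be a compact K\"ahler manifold of dimension $n\geq2$ with an extremal metric
$\omega$ in the class $\alpha$. For $q\in X$ we give $\Bl_qX$ the class
$\alpha_\epsilon=\alpha-\epsilon^2[E]$, where $E$ is the exceptional divisor. Let
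$\Aut_0(X,\alpha)$ be the reduced automorphism group and $K$ the identity component
of its subgroup of isometries, which is a maximal compact subgroup \cite{Cal}. Fix
$p\in X$ and a maximal compact torus $T$ in the stabiliser $\Aut_0(X,\alpha)_p$.
After pulling $\omega$ back by an automorphism we may assume $T\subset K$. Write
$K^T$ for the centraliser of $T$ in $K$, and $\mft\subset\mfk^T$ for the Lie
algebras. Each $u\in\mfk^T$ \emph{specialises} $p$ to the point
$q_u=\lim_{s\to\infty}\exp(sJu)p$. Let $\langle\cdot,\cdot\rangle_{\epsilon,q}$ be
the Futaki--Mabuchi inner product of $(\Bl_qX,\alpha_\epsilon)$ and $\hat
S_\epsilon$ its average scalar curvature, and set
\[
A_\epsilon=\frac{\epsilon^{2n-2}}{(n-2)!}-\hat S_\epsilon\frac{\epsilon^{2n}}{n!},
\qquad
B_\epsilon=\frac{(n-2)\epsilon^{2n}}{n!}-\hat S_\epsilon\frac{\epsilon^{2n+2}}{(n+1)!}.
\]

\begin{theorem}[Dervan--Sektnan]\label{thm:main}
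For all sufficiently small $\epsilon>0$, the following conditions are equivalent:
\begin{enumerate}
\item $\Bl_pX$ has an extremal metric in the class $\alpha_\epsilon$;
\item $(\Bl_pX,\alpha_\epsilon)$ is relatively K-stable;
\item whenever a nonzero $u\in\mfk^T$ specialises $p$ to $q$ and is
$\langle\cdot,\cdot\rangle_{\epsilon,q}$-orthogonal to $\mft$, its Hamiltonian $h$
satisfies $A_\epsilon h(q)+B_\epsilon\Delta h(q)>0$.
\end{enumerate}
\end{theorem}

In (iii) we normalise $h$ to have mean $\Fut(u)/A_\epsilon$, where $\Fut$ is the
Futaki invariant of $(X,\alpha)$. The statement in \cite{DS} leaves the additive
constant unspecified. When $\omega$ is cscK, ours is the usual normalisation to mean
zero. In general, using Hamiltonians of mean zero requires adding $\Fut(u)$ to the
left-hand side. This is the term that destabilises the blowup when the extremal
vector field does not vanish at $p$.

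The earlier proofs look for a zero of the obstruction, and so need precise
information about it. We instead minimise the Mabuchi functional over the glued
metrics. The existence of a minimum follows from properness, and properness is
unaffected by bounded errors. For fixed $\epsilon$, everything that is hard to
compute in the gluing construction is a bounded function of the blown-up point, and
can simply be discarded. What remains is computed exactly by an integral over a
simplex. Thus we need no improved approximate solution, no expansion of the
obstruction, no Weil--Petersson form, no Riemann--Roch calculation and no separate
treatment of surfaces. Apart from standard facts, the only result we quote is the
general theorem that extremal manifolds are relatively K-stable, which gives
(i)$\Rightarrow$(ii) here just as in \cite{DS}.

The same argument gives the ``semistable case'' of \cite{DS}. Let $(X_0,\omega)$ be
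extremal, with $K$ as above. Consider a $K$-equivariant proper holomorphic
submersion $\pi:\Y\to B$ with central fibre $X_0$, where $B$ is a ball about the
origin in a unitary representation of $K$ on which the extremal field acts
trivially. Let $\Omega$ be an invariant closed real $(1,1)$-form on $\Y$ which
restricts to $\omega$, and for which the action is Hamiltonian. We assume that the
Kodaira--Spencer map is injective at the origin (see Section \ref{sec:setup}).

\begin{theorem}\label{thm:semi}
Suppose that $b\in B$ is sufficiently close to the origin, that $p\in\Y_b$, and that
$K_p$ contains a maximal compact torus of $\Aut_0(\Y_b,[\Omega])_p$. Then for all
sufficiently small $\epsilon>0$, the class $[\Omega]-\epsilon^2[E]$ on $\Bl_p\Y_b$
contains an extremal metric if and only if it is relatively K-stable.
\end{theorem}

This is proved in \cite{DS}, under the same hypothesis on the torus, when $X_0$ is
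projective, $\Y$ is its polarised Kuranishi family (assumed smooth), and $\Y_b$
degenerates to $X_0$.

Several of the ideas we use are borrowed. Moving the blown-up point in its orbit,
and solving the equation modulo holomorphy potentials, are due to Sz\'ekelyhidi
\cite{Sz12}. Gluing smoothly in the point, and reading slopes as Futaki invariants
of nearby blowups, are central to \cite{DS}. Variational Lyapunov--Schmidt
reduction, including the device of differentiating the constraint, is standard in
other singular perturbation problems \cite{AB,DFM,PX}. Comparing the Mabuchi
functional with a Kempf--Ness function goes back to Tian \cite{Tian}. The linear
estimate is proved by contradiction as in \cite{BR} and \cite[Chapter 8]{SzBook}.
Our formulae for Futaki invariants and inner products correspond to those of
\cite{Sto,Sz12,DS}, and we derive them in the style of \cite{Don}. What is new, as
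far as we know, is the observation that a bounded comparison of energies can replace
all fine information about the obstruction.

\section{The main argument}

\subsection{Preliminaries}\label{sec:prelim}
A reference for the standard material is \cite{SzBook}. We take
$d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, so that
$\Ric\omega=-dd^c\log\omega^n$, and we write $S=\Lambda_\omega\Ric\omega$,
$\Delta=\Lambda_\omega dd^c$ and $dV=\omega^n/n!$. The Hermitian endomorphism
associated with $dd^ch$ is denoted $\Hess h$. Let $\D$ be $\bar\partial\nabla^{1,0}$,
scaled so that the real operator $\D^*\D$ with quadratic form $\|\D\phi\|_{L^2}^2$
has leading term $\Delta^2$. The linearisation of the scalar curvature is
\begin{equation}\label{eq:lin}
L_\omega\phi=-\Delta^2\phi-\langle\Ric\omega,dd^c\phi\rangle
=-\D^*\D\phi+\tfrac1{4\pi}\langle\nabla S,\nabla\phi\rangle .
\end{equation}

A \emph{Hamiltonian} for a holomorphic Killing field $u$ is a function $h$ with
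$\iota_{Ju}\omega=d^ch$, that is $4\pi Ju=\nabla h$. The letters $u$ and $h$ will
always be related in this way, and $\lambda_s=\exp(sJu)$ will be the flow of $Ju$.
Then
\begin{equation}\label{eq:flow}
\lambda_s^*\omega=\omega+dd^c\phi_s,\qquad \phi_s=\int_0^s\lambda_{s'}^*h\,ds' .
\end{equation}
The limit $q_u$ exists because $h$ is a Morse--Bott function.

Let $\bt\subset\bk$ be the spaces of Hamiltonians, with arbitrary additive
constants, of elements of $\mft\subset\mfk^T$. Thus $\bk$ is the kernel of $\D$ on
real $T$-invariant functions. We give it the $L^2$-norm $|\cdot|$, and write $\Pi$
for the $L^2$-projection onto it. Let $G$ be the complexification of $K^T$, and let
$Z$ be the component of the fixed locus $X^T$ containing $p$. It is a compact complex
submanifold preserved by $G$.

For $q\in Z$ put $Y_q=\Bl_qX$. Let $\cH_q$ be the set of smooth $T$-invariant
functions $\psi$ on $X\setminus\{q\}$ such that $\psi-\epsilon^2\log|z|^2$ is smooth
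across $E$, for holomorphic coordinates $z$ centred at $q$, and such that
$\omega_\psi=\omega+dd^c\psi$ extends to a K\"ahler metric on $Y_q$. This metric lies
in $\alpha_\epsilon$, and we denote its volume form by $dV_\psi$. If $\ell\in\bt$ is
a Hamiltonian for $\xi\in\mft$, then $\ell^\psi=\ell+J\xi(\psi)$ is a Hamiltonian for
$\xi$ with respect to $\omega_\psi$. For fixed $\ell$, the \emph{modified Mabuchi
functional} is
\begin{equation}\label{eq:mab}
M(\psi_0,\psi_1)=\int_0^1\!\!\int\dot\psi_s\,
\bigl(\ell^{\psi_s}-S(\omega_{\psi_s})\bigr)\,dV_{\psi_s}\,ds ,
\end{equation}
which is independent of the path \cite{Mab,Guan}. We use it both on $\cH_q$ and on
the smooth $T$-invariant K\"ahler potentials on $X$.

For $u\in\mfk^T$, pullback of metrics by $\lambda_s:Y_q\to Y_{\lambda_sq}$ is given
on potentials by $\psi\mapsto\phi_s+\lambda_s^*\psi$. Since $J\xi(h)=Ju(\ell)$, we
have $\ell^{\phi_s+\lambda_s^*\psi}=\lambda_s^*(\ell^\psi)$. Hence this map preserves
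$M$. The same is clear for elements of $K^T$, and so it holds for all of $G$.

\subsection{Relative K-stability}
We use the definition of \cite{DS}. Let $Y$ be a compact manifold with a K\"ahler
class, and $T$ a maximal compact torus of its reduced automorphism group. Our torus
is maximal for $Y_p$, since the holomorphic vector fields on $Y_p$ are those on $X$
that vanish at $p$.

\begin{definition}
A \emph{test configuration} is a $\C^*$-equivariant proper holomorphic submersion
$\mathcal X\to\C$, with an invariant relatively K\"ahler class and a commuting
fibrewise $T$-action, whose nonzero fibres are isomorphic to $Y$ with its class and
$T$-action. Let $u$ generate the circle action, with the sign for which $Ju$
contracts $\C$ to the origin. For an invariant metric on $\mathcal X_0$ in the given
class, let $\ell$ be the $L^2$-projection of $S$ to the Hamiltonians of $T$. The
\emph{relative Donaldson--Futaki invariant} is
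\[
\DF_T(\mathcal X)=\int_{\mathcal X_0}h\,(\ell-S)\,dV ,
\]
which does not depend on the metric \cite{FM}. We call $Y$ \emph{relatively
K-stable} if $\DF_T\geq0$ always, with equality exactly when $\mathcal X_0\cong Y$.
\end{definition}

\begin{theorem}[{\cite{SS}, \cite[Theorem 1.2]{Der}; see also
\cite[Theorem 1.1]{Hal}}]\label{thm:easy}
If a K\"ahler class on a compact manifold contains an extremal metric, then it is
relatively K-stable.
\end{theorem}

These references allow singular central fibres. Theorems \ref{thm:main} and
\ref{thm:semi} therefore hold for that stronger notion of stability as well.

\subsection{Outline}
The proof of Theorem \ref{thm:main} has three steps.

\subsubsection*{Step 1: gluing} For each $q\in Z$ we write down a metric $\omega_q$
on $Y_q$, and perturb it to a metric $\hat\omega_q$ that is extremal up to an error
$f_q\in\bk$. We never compute $f_q$.

\subsubsection*{Step 2: minimising} Consider $\Phi(g)=M(g^*\hat\omega_{gp})$ as a
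function on $G$. At a critical point, $f_{gp}=0$. We show that $\Phi-\cK$ is bounded
for an explicit convex function $\cK$, so that $\Phi$ has a minimum if the slopes of
$\cK$ at infinity are positive.

\subsubsection*{Step 3: stability} These slopes are relative Donaldson--Futaki
invariants, and they are also the numbers that appear in (iii).

\section{The gluing argument}\label{sec:gluing}

Throughout, $\epsilon$ is small, and constants are independent of $\epsilon$ and of
$q\in Z$.

\subsection{The approximate solution}\label{sec:approx}
For $q\in Z$ choose a holomorphic chart $z=z_q$, defined on a ball of fixed radius
about $q$ and with values in $T_qX$, such that $z(q)=0$ and $dz(q)=\mathrm{id}$.
Choose also $\kappa_q=O(|z|^3)$ with $\omega=dd^c(|z|^2+\kappa_q)$. Smooth choices
exist locally in $q$, and the conditions on $z_q$, and then on $\kappa_q$, are
affine. Using a partition of unity in $q$ and averaging, we make both choices smooth
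in $q$ and $K^T$-equivariant.

The Burns--Simanca metric on $\Bl_0\C^n$ is scalar-flat and has the form
$\eta=dd^c(|w|^2+F(|w|^2))$. Here $F(s)-\log s$ is smooth on $[0,\infty)$, and
$F^{(j)}(s)=O(s^{2-n-j})$ as $s\to\infty$ for $j\geq1$ \cite[Section 8.1.2]{SzBook}.
Let $\chi$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
Put $r=\epsilon^{2/3}$ and
\begin{gather*}
\psi^\flat_q=-\chi(|z|/3r)\,\kappa_q,\qquad \psi_q=\psi_q^\flat+\gamma(|z|^2),\\
\gamma(Q)=\epsilon^2\chi(\sqrt Q/r)\bigl(F(Q/\epsilon^2)-F(r^2/\epsilon^2)\bigr).
\end{gather*}
The form $\omega+dd^c\psi_q^\flat$ on $X$ equals $dd^c|z|^2$ for $|z|\leq3r$. The
form $\omega_q=\omega+dd^c\psi_q$ equals $\epsilon^2\eta$ for $|z|\leq r$, where
$w=z/\epsilon$, and equals $\omega$ for $|z|\geq6r$. Since $\epsilon^2=r^3$,
\begin{equation}\label{eq:neck}
\nabla^j(\omega_q-dd^c|z|^2)=O(r^{1-j})\qquad\text{for } r\leq|z|\leq6r .
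\end{equation}
Both forms are therefore K\"ahler, $\psi_q\in\cH_q$, and
$\|\psi_q\|_{L^1(X)}=O(\epsilon^2)$.

\subsection{Weighted H\"older spaces}
Let $\rho=(\epsilon^2+\operatorname{dist}(q,\cdot)^2)^{1/2}$. For $x\in Y_q$, let
$D_x$ be the ball about $x$ whose radius is a small fixed multiple of $\rho(x)$,
equipped with the metric $\rho(x)^{-2}\omega_q$. These balls have uniformly bounded
geometry. Fix $\nu\in(0,1)$, and for $T$-invariant functions define
\begin{align*}
\|\phi\|_*&=\sup|\phi|+\sup_x\rho(x)^{-1/2}\|\phi-\phi(x)\|_{C^{4,\nu}(D_x)},\\
\|e\|_{**}&=\sup_x\rho(x)^{7/2}\|e\|_{C^{0,\nu}(D_x)} .
\end{align*}
In particular $|d\phi|\leq C\rho^{-1/2}\|\phi\|_*$, and the perturbation $dd^c\phi$
of $\omega_q$ has relative size at most $C\epsilon^{-3/2}\|\phi\|_*$ in
$C^{2,\nu}(D_x)$. The ratio $dV/dV_{\psi_q}$ is bounded on the balls $D_x$, with all
derivatives. So are any fixed $f\in\bk$ and $\xi\in\mft$, and $\ell^{\psi_q}$ for
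fixed $\ell\in\bt$.

For the rest of this section we assume that $S(\omega)\in\bt$, and that $\ell\in\bt$
satisfies $\ell=S(\omega)+O(\epsilon^2)$. Let $\xi$ be the vector field of $\ell$. We
seek a zero of
\[
\cF(\phi,f)=\Bigl(S(\omega_\psi)-\ell^\psi-f\frac{dV}{dV_\psi},\ \Pi\psi\Bigr),
\qquad \psi=\psi_q+\phi,\quad f\in\bk ,
\]
using the norm $\|\cdot\|_*+|\cdot|$ on the source and $\|\cdot\|_{**}+|\cdot|$ on the
target.

\subsection{The linearisation}
The derivative of $\cF$ at the origin is
\[
\cL(\phi,f)=\Bigl(L_{\omega_q}\phi-J\xi(\phi)-f\frac{dV}{dV_{\psi_q}},\ \Pi\phi\Bigr).
\]
We first record a removable singularity property. Suppose that $|d\phi|\leq
C|z|^{-1/2}$ on a punctured ball, and that $\D^*\D\phi$ is bounded there, for a
metric smooth on the whole ball. Then $\phi-\phi(0)=O(|z|^{1/2})$ for some constant
$\phi(0)$. Cutting off a test function at radius $\delta$ produces an error
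$O(\delta^{2n-7/2})$, so the equation for $\phi$ holds weakly across the puncture.

\begin{lemma}\label{lem:liouville}
Suppose $\D^*\D\phi=0$, either on flat $\C^n\setminus\{0\}$ with $|d\phi|\leq
C|w|^{-1/2}$, or on $(\Bl_0\C^n,\eta)$ with $|d\phi|\leq C(1+|w|)^{-1/2}$. Then
$\phi$ is constant.
\end{lemma}

\begin{proof}
In the first case $\phi$ extends to a biharmonic function of sublinear growth, so is
constant.

In the second case, Schauder estimates give $\nabla^j\phi=O(|w|^{1/2-j})$ for
$j\geq1$. Let $\zeta$ be a smooth function on $\C^n$ equal to $\phi$ for large $|w|$,
and let $\Delta_0$ be the flat Laplacian. As $\eta$ is Euclidean up to
$O(|w|^{2-2n})$, the function $e=\Delta_0^2\zeta$ is $O(|w|^{-2n-3/2})$. If $\Gamma$
is the fundamental solution of $\Delta_0^2$, then $d\Gamma$ is homogeneous of degree
$3-2n$, and hence $d\Gamma*e=O(|w|^{3-2n})$. The components of $d\zeta-d\Gamma*e$
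are biharmonic and tend to zero at infinity, so they vanish. Since $3-2n\leq1-n$, we
obtain $d\phi=O(|w|^{1-n})$. On the annulus $N_R=\{R\leq|w|\leq2R\}$ there is
therefore a constant $c_R$ with $\phi-c_R=O(R^{2-n})$, and $\D\phi=O(R^{-n})$ by
Schauder estimates.

Pair the equation with $\chi_R^2(\phi-c_R)$, where $\chi_R=\chi(|w|/R)$. The terms in
which $\D$ falls on $\chi_R$ are $O(R^{-n})$ and are supported in $N_R$. Thus
\[
\int\chi_R^2|\D\phi|^2\leq C\|\D\phi\|_{L^2(N_R)} .
\]
The right-hand side is bounded, so $\D\phi\in L^2$. The right-hand side then tends to
zero, so $\D\phi=0$. Now $\nabla^{1,0}\phi$ is a holomorphic vector field on
$\C^n\setminus\{0\}$ decaying at infinity. It vanishes by the theorems of Hartogs and
Liouville.
\end{proof}

\begin{proposition}\label{prop:inverse}
The operator $\cL$ is invertible, and $\|\cL^{-1}\|\leq C$.
\end{proposition}

\begin{proof}
The operator is a compact perturbation of the isomorphism
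$(\phi,f)\mapsto(-\Delta^2\phi-\phi,f)$, so it suffices to prove a uniform lower
bound. If there is none, we find $\epsilon_j\to0$, $q_j\to q$ and $(\phi_j,f_j)$ of
norm one with $\cL(\phi_j,f_j)\to0$.

After passing to a subsequence, $f_j\to f$ and $\phi_j\to\phi$ in
$C^4_{\mathrm{loc}}(X\setminus\{q\})$. By \eqref{eq:lin} we have $\D^*\D\phi=-f$ away
from $q$, and hence on all of $X$. Dominated convergence gives $\Pi\phi=0$. Pairing
the equation with $f$ shows that $f=0$. Then $\phi\in\bk$, so $\phi=0$. The
oscillation of $\phi_j$ on $\{\rho\leq\delta\}$ is $O(\delta^{1/2})$, so in fact
$\sup|\phi_j|\to0$.

The Schauder estimates on the balls $D_x$, applied to $\phi_j-\phi_j(x)$, now give
points $x_j$ with $\rho_j^{1/2}|d\phi_j(x_j)|\geq c>0$, where $\rho_j=\rho(x_j)$.
Necessarily $\rho_j\to0$. A subsequence of the pointed manifolds
$(Y_{q_j},\rho_j^{-2}\omega_{q_j},x_j)$ converges to flat $\C^n\setminus\{0\}$ if
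$\rho_j/\epsilon_j$ is unbounded, and to a multiple of $\eta$ otherwise. The terms of
$\cL$ involving $\xi$ and $f$ vanish in this limit. So the functions
$\rho_j^{-1/2}(\phi_j-\phi_j(x_j))$ subconverge to a nonconstant function satisfying
the hypotheses of Lemma \ref{lem:liouville}, which is a contradiction.
\end{proof}

\subsection{The non-linear equation}

\begin{theorem}\label{thm:gluing}
For all small $\epsilon$ and all $q\in Z$ there are $\hat\psi_q\in\cH_q$ and
$f_q\in\bk$ solving
\begin{equation}\label{eq:system}
\bigl(S(\omega_\psi)-\ell^\psi\bigr)dV_\psi=f\,dV,\qquad
\int_X\psi\,k\,dV=0\quad\text{for all }k\in\bk,
\end{equation}
with $\|\hat\psi_q-\psi_q\|_*+|f_q|\leq C\epsilon^{5/3}$. Writing
$\hat\omega_q=\omega+dd^c\hat\psi_q$, the metric $g^*\hat\omega_{gp}$ on $Y_p$
depends smoothly on $g\in G$.
\end{theorem}

\begin{proof}
The function $S(\omega_q)-\ell^{\psi_q}$ is $O(\epsilon^2)$ for $|z|\geq6r$, is
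$O(1)$ for $|z|\leq r$, and is $O(r^{-1})$ in between by \eqref{eq:neck}. The same
bounds hold in $C^{0,\nu}(D_x)$. Hence
\[
\|\cF(0,0)\|\leq C(\epsilon^2+r^{5/2})\leq C\epsilon^{5/3} .
\]
On each $D_x$, the coefficients of the derivative of $\cF$ are smooth functions of
$f$ and of the $2$-jet of the metric. It follows that
\[
\|D\cF(\phi,f)-\cL\|\leq C\epsilon^{-3/2}(\|\phi\|_*+|f|)
\]
whenever the right-hand side is small. As $5/3>3/2$, the map $\mathrm{id}-\cL^{-1}\cF$
is a contraction of the ball of radius $c\epsilon^{3/2}$, for a small $c>0$. So $\cF$
has a unique zero in this ball. The zero has norm $O(\epsilon^{5/3})$, it is smooth
by elliptic regularity, and $D\cF$ is invertible there.

For the last claim, fix $\epsilon$ and write $g^*\omega=\omega+dd^c\phi_g$ with
$\phi_g$ smooth in $g$. The substitution $\psi'=\phi_g+g^*\psi$ turns
\eqref{eq:system} at $gp$ into the system
\[
\bigl(S(\omega_{\psi'})-\ell^{\psi'}\bigr)dV_{\psi'}=g^*(f\,dV),\qquad
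\int_X(\psi'-\phi_g)\,g^*(k\,dV)=0
\]
on the fixed manifold $Y_p$, which depends smoothly on $(g,\psi',f)$. The implicit
function theorem gives a smooth local branch through each of our solutions. The
pulled-back approximate solutions and norms vary continuously with $g$. The branch
therefore stays in the ball of uniqueness, and so consists of our solutions.
\end{proof}

\section{Existence of extremal metrics on the blowup}\label{sec:existence}

\subsection{The Kempf--Ness function}
We first compute the variation of $M$ along the approximate solutions. For now
$\ell\in\bt$ is arbitrary, and we do not assume that $S(\omega)\in\bt$. Put
$t=\epsilon^2$. For $h\in\bk$ and $q\in Z$ define
\begin{equation}\label{eq:W}
W_\ell(h,q)=\int_Xh\,(\ell-S(\omega))\,dV+\frac{t^{n-1}}{(n-2)!}h(q)
+\frac{(n-2)t^n}{n!}\Delta h(q)-I_q(h,\ell),
\end{equation}
where $I_q(h,\ell)$ is the value at $q$ of
\[
\frac{t^n}{n!}h\ell+\frac{t^{n+1}}{(n+1)!}(h\Delta\ell+\ell\Delta h)
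+\frac{t^{n+2}}{(n+2)!}\bigl(\Delta h\,\Delta\ell+\tr(\Hess h\,\Hess\ell)\bigr).
\]
Let $\beta(q)=M(0,\psi_q^\flat)$, computed on $X$. This is a smooth $K^T$-invariant
function on $Z$.

\begin{proposition}\label{prop:variation}
With $q_s=\lambda_sq$, we have
\[
\dds M\bigl(\psi_q,\ \phi_s+\lambda_s^*\psi_{q_s}\bigr)=W_\ell(h,q)+Ju(\beta)(q).
\]
\end{proposition}

\begin{proof}
We compare the path $\Psi_s=\phi_s+\lambda_s^*\psi_{q_s}$ on $Y_q$ with the path
$\Psi_s^\flat=\phi_s+\lambda_s^*\psi^\flat_{q_s}$ on $X$. By invariance of $M$,
\[
M(\Psi^\flat_0,\Psi^\flat_s)=-\beta(q)+M(0,\phi_s)+\beta(q_s),
\]
which has derivative $\int_Xh(\ell-S(\omega))dV+Ju(\beta)(q)$ at $s=0$. The
integrands in \eqref{eq:mab} for the two paths agree where $|z|>2r$. It remains to
compute the difference of their integrals over $\{|z|<3r\}$.

Take unitary coordinates $z_j$ on $T_qX$ diagonalising $T$. Put
$Q_s=|z_{q_s}\circ\lambda_s|^2$ and $Q=Q_0$. On this ball we have
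$\omega+dd^c\Psi_s^\flat=dd^cQ_s$ and $\Psi_s=\Psi^\flat_s+\gamma(Q_s)$. Thus at
$s=0$
\[
\dot\Psi^\flat=v+\dot Q,\qquad \dot\Psi=v+(1+\gamma'(Q))\dot Q,
\]
where $v$ is pluriharmonic and $v(q)=h(q)$. Moreover $\dot
Q=2\operatorname{Re}\sum\bar z_jw_j$ for holomorphic functions $w_j$ vanishing at
$q$. At the point $q$ we have $dd^cQ_s=\lambda_s^*\omega$, and so $dd^c\dot Q=dd^ch$
there.

Both metrics are $U(n)$-invariant on the ball. The moment coordinates of the diagonal
torus are $x_j=|z_j|^2$ on $X$ and $x_j=(1+\gamma'(Q))|z_j|^2$ on $Y_q$. For
$k\in\bk$ put
\[
H_k(x)=k(q)+\sum_jk_{j\bar j}(q)\,x_j .
\]
On both manifolds, the Hamiltonian induced by $\ell$ is $H_\ell(x)$. We may therefore
replace $\dot\Psi^\flat$ and $\dot\Psi$ by their averages under the diagonal torus.
By the previous paragraph, both averages are $H_h(x)$.

Let $\tau=\sum x_j$. The volume form pushes forward to Lebesgue measure on
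$\{x_j\geq0,\ \tau<9r^2\}$ in the case of $X$. In the case of $Y_q$, the simplex
$\Sigma=\{x_j\geq0,\ \tau<t\}$ is removed. So the terms involving $\ell$ contribute
$-\int_\Sigma H_hH_\ell\,dx$ to the difference. This is $-I_q(h,\ell)$, because
\[
\int_\Sigma dx=\frac{t^n}{n!},\qquad\int_\Sigma x_j\,dx=\frac{t^{n+1}}{(n+1)!},\qquad
\int_\Sigma x_ix_j\,dx=\frac{(1+\delta_{ij})t^{n+2}}{(n+2)!}.
\]

The scalar curvature vanishes on the ball in $X$. On $Y_q$, Calabi's formula for
$U(n)$-invariant metrics reads $S=\tau^{1-n}P''(\tau)$, where
$P=\tau^n-\tau^{n-1}\Theta$ and $\Theta=Q\,d\tau/dQ$. Near the outer boundary $P=0$.
Smoothness along $E$ gives $\Theta(t)=0$ and $\Theta'(t)=1$, so $P(t)=t^n$ and
$P'(t)=(n-1)t^{n-1}$. Averaging $H_h$ over the level sets of $\tau$ and integrating
by parts, we find
\begin{align*}
-\int H_h\,S\,dx&=-\frac1{(n-1)!}\int_t^{9r^2}
\Bigl(h(q)+\frac\tau n\Delta h(q)\Bigr)P''(\tau)\,d\tau\\
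&=\frac{t^{n-1}}{(n-2)!}h(q)+\frac{(n-2)t^n}{n!}\Delta h(q).\qedhere
\end{align*}
\end{proof}

Let $\ell_0$ be the $L^2$-projection of $S(\omega)$ to $\bt$.

\begin{corollary}\label{cor:futaki}
\leavevmode
\begin{enumerate}
\item If $u$ vanishes at $q$, then with $\psi=\psi_q$ and $h^\psi=h+Ju(\psi)$,
\[
W_\ell(h,q)=\int_{Y_q}h^\psi\bigl(\ell^\psi-S(\omega_q)\bigr)dV_\psi .
\]
\item There is a unique $\ell_\epsilon\in\bt$ with $W_{\ell_\epsilon}(h,q)=0$ for all
$h\in\bt$ and $q\in Z$. It satisfies $\ell_\epsilon=\ell_0+O(\epsilon^2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we have $q_s=q$, so the path in Proposition \ref{prop:variation} has velocity
$h^\psi$. By equivariance $\psi_q$ is $u$-invariant, so $h^\psi$ is a Hamiltonian for
$u$ on $Y_q$. For (ii), if $h\in\bt$ then $h$ and the eigenvalues of $\Hess h$ are
constant on $Z$. Hence $W_\ell(h,q)$ does not depend on $q$. The linear system for
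$\ell_\epsilon$ is an $O(t)$ perturbation of the one defining $\ell_0$.
\end{proof}

From now on we take $\ell=\ell_\epsilon$ and write $W=W_{\ell_\epsilon}$. By the
corollary, $\ell^{\psi_q}$ is the projection of $S(\omega_q)$ to the Hamiltonians of
$T$ on every $Y_q$. In particular $M$ is unchanged by adding constants to potentials
on $Y_p$, and we write $M(\omega_\psi)=M(\psi_p,\psi)$. Define
\[
\cK:G\to\mathbb R,\qquad\cK(g)=M(g^*\omega_{gp})-\beta(gp).
\]
This function is invariant under left multiplication by $K^T$. By Proposition
\ref{prop:variation},
\begin{equation}\label{eq:dK}
\frac d{ds}\cK(\lambda_sg)=W(h,\lambda_sgp).
\end{equation}
So $\cK$ is also invariant under the central subgroup $\exp(J\mft)$, and its slope at
infinity along $\lambda_s$ is $W(h,q_u)$.

\begin{lemma}\label{lem:convex}
For small $\epsilon$, the function $s\mapsto\cK(\lambda_sg)$ is convex for all $u$
and $g$.
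\end{lemma}

\begin{proof}
Split $TX|_Z$ into the weight subbundles $V_i$ of $T$. They are holomorphic,
orthogonal and $G$-invariant, and $\Hess\ell$ acts on each as a constant. So as a
function on $Z$,
\begin{equation}\label{eq:split}
W(h,\cdot)=\int_Xh(\ell-S(\omega))dV+a\,h+\sum_ia_i\tr(\Hess h|_{V_i}),
\end{equation}
for constants $a=t^{n-1}/(n-2)!+O(t^n)$ and $a_i=O(t^n)$. We have $Ju(h)=4\pi|u|^2$.
For a nonzero $e\in\det V_i|_q$, the function $\theta(s)=\log|d\lambda_s(e)|^2$ has
derivative $\tr(\Hess h|_{V_i})(\lambda_sq)$. Since $u$ acts by isometries, $\theta$
is the logarithm of the squared norm of a holomorphic section of $\det V_i$ along the
complexified flow. Thus $\theta''$ is a fixed multiple of the curvature of $\det V_i$
evaluated on $(u,Ju)$, and $|\theta''|\leq C|u|^2$ pointwise. Altogether
$Ju(W(h,\cdot))\geq(4\pi a-Ct^n)|u|^2\geq0$.
\end{proof}

\subsection{Minimising the Mabuchi functional}
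The condition through which we prove Theorem \ref{thm:main} is
\begin{equation}\label{eq:stable}
W(h,q_u)>0\quad\text{for all }u\in\mfk^T\setminus\mft. \tag{$\ast$}
\end{equation}

\begin{theorem}\label{thm:exist}
If $\epsilon$ is small and \eqref{eq:stable} holds, then $(Y_p,\alpha_\epsilon)$
admits an extremal metric.
\end{theorem}

\begin{proof}
First, $S(\omega)\in\bt$. Otherwise the function $h=S(\omega)-\ell_0\in\bk$ is a
Hamiltonian for some $u\notin\mft$, and $W(h,\cdot)=-|h|^2+O(\epsilon^2)<0$. So
Theorem \ref{thm:gluing} applies, and we may define the smooth function
\[
\Phi(g)=M(g^*\hat\omega_{gp}).
\]

\emph{The function $\Phi$ has a minimum.} With $q=gp$ we have
\[
\Phi(g)-\cK(g)=\beta(q)+M(\psi_q,\hat\psi_q).
\]
The right-hand side depends only on $q$. For fixed $\epsilon$ it is bounded on $Z$,
as one sees by computing $M$ along the line segment and using the bound on
$\|\hat\psi_q-\psi_q\|_*$. In particular $\Phi$ is invariant under $\exp(J\mft)$,
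which fixes $Z$ pointwise. Let $\mfm$ be a linear complement to $\mft$ in $\mfk^T$,
so that $G=K^T\exp(J\mfm)\exp(J\mft)$. It suffices to show that $\cK(\exp Ju)\to\infty$
as $u\to\infty$ in $\mfm$.

If not, there are unit vectors $u_j\to u$ in $\mfm$ and $s_j\to\infty$ such that
$\cK(\exp s_jJu_j)$ is bounded above. Convexity gives
$\cK(\exp sJu)\leq\cK(\mathrm{id})$ for all $s\geq0$. But by \eqref{eq:dK} the
derivative of the left-hand side tends to $W(h,q_u)>0$, a contradiction.

\emph{A critical point of $\Phi$ gives an extremal metric.} Fix $g$, put $q=gp$ and
$f=f_q$, and let $\Psi_s=\phi_s+\lambda_s^*\hat\psi_{\lambda_sq}$. The two equations
in \eqref{eq:system} give
\[
\dds\Phi(\lambda_sg)=-\int_X\dot\Psi f\,dV,\qquad
\int_X(\Psi_s-\phi_s)\,\lambda_s^*(f\,dV)=0 .
\]
Differentiating the second identity and substituting into the first, we obtain
\begin{equation}\label{eq:dPhi}
\dds\Phi(\lambda_sg)=-\int_Xhf\,dV+\int_X\hat\psi_q\,\dds\lambda_s^*(f\,dV).
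\end{equation}
The last term is at most $C\|\hat\psi_q\|_{L^1}|h||f|\leq C\epsilon^{5/3}|h||f|$ in
absolute value. At a critical point, the choice $h=f$ gives $|f|^2\leq
C\epsilon^{5/3}|f|^2$, so $f=0$. Then $S(\hat\omega_q)=\ell^{\hat\psi_q}$ is a
holomorphy potential, and $g^*\hat\omega_q$ is an extremal metric on $Y_p$.
\end{proof}

\subsection{Relative K-stability and GIT}

\begin{proposition}\label{prop:kstable}
If $(Y_p,\alpha_\epsilon)$ is relatively K-stable, then \eqref{eq:stable} holds.
\end{proposition}

\begin{proof}
Let $u\in\mfk^T\setminus\mft$ and $q=q_u$. Suppose first that $u$ is rational, so
that a positive multiple of it generates a $\C^*$-action $\mu$ with $\mu(\zeta)p\to
q$ as $\zeta\to0$. Blow up $X\times\C$ along the section
$\zeta\mapsto(\mu(\zeta)p,\zeta)$, and take the class $\alpha-\epsilon^2[\mathcal
E]$, where $\mathcal E$ is the exceptional divisor. This is a test configuration for
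$Y_p$ with central fibre $Y_q$. By Corollary \ref{cor:futaki}, its invariant $\DF_T$
is a positive multiple of $W(h,q)$. The reduced automorphism group of $Y_q$ contains
a torus of dimension $\dim T+1$, so $Y_q\not\cong Y_p$. Hence $W(h,q)>0$.

In general, let $T'$ be the torus generated by $T$ and $u$. It fixes $q$, and we
linearise its action near $q$. For large $s$ the point $\lambda_sp$ lies in this
chart, and its nonzero coordinates have weights that are strictly contracting for
$Ju$. This is an open condition on $u$, so $q_{u'}=q$ for all $u'$ near $u$ in the
Lie algebra of $T'$. On that Lie algebra $u'\mapsto W(h',q)$ is linear. It is
positive at all rational points near $u$, and is therefore positive at $u$.
\end{proof}

\begin{proposition}\label{prop:git}
Condition \eqref{eq:stable} is equivalent to condition (iii) of Theorem
\ref{thm:main}.
\end{proposition}

\begin{proof}
Adding an element of $\mft$ to $u$ changes neither $q=q_u$ nor $W(h,q)$. So it is
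enough to test \eqref{eq:stable} on nonzero $u$ that are
$\langle\cdot,\cdot\rangle_{\epsilon,q}$-orthogonal to $\mft$. On $Y_q$, the function
$\ell^{\psi_q}-\hat S_\epsilon$ is a Hamiltonian of mean zero for an element of
$\mft$. For such $u$, Corollary \ref{cor:futaki}(i) therefore shows that $W(h,q)$ is
unchanged if $\ell$ is replaced by the constant $\hat S_\epsilon$. Taking $h$ of mean
zero on $X$, so that $\Fut(u)=-\int_XhS(\omega)\,dV$, formula \eqref{eq:W} gives
\[
W(h,q)=\Fut(u)+A_\epsilon h(q)+B_\epsilon\Delta h(q).
\]
Adding $\Fut(u)/A_\epsilon$ to $h$ turns the right-hand side into the expression in
(iii).
\end{proof}

The orthogonality condition is explicit as well. Comparing the terms linear in $\ell$
in Corollary \ref{cor:futaki}(i) shows that
$\int_{Y_q}h^\psi k^\psi\,dV_\psi=\int_Xhk\,dV-I_q(h,k)$ for all $k\in\bt$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:easy}, Proposition \ref{prop:kstable} and Theorem \ref{thm:exist}
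give (i)$\Rightarrow$(ii)$\Rightarrow$\eqref{eq:stable}$\Rightarrow$(i), and
Proposition \ref{prop:git} gives \eqref{eq:stable}$\Leftrightarrow$(iii).
\end{proof}

\section{The semistable case}

We now prove Theorem \ref{thm:semi}. By Theorem \ref{thm:easy}, it is enough to
construct an extremal metric when $\Bl_p\Y_b$ is relatively K-stable. The new feature
is that $\Phi$ is defined only on part of $G$, so we must prevent its minimum from
lying on the boundary.

\subsection{The geometric setup}\label{sec:setup}
Shrink $B$ so that the restriction $\omega_{b'}$ of $\Omega$ to each fibre $\Y_{b'}$
is K\"ahler. A vector $v\in T^{1,0}_{b'}B$ then has an $\Omega$-horizontal lift $v^H$
along $\Y_{b'}$. Our Kodaira--Spencer hypothesis is that for nonzero $v\in
T_0^{1,0}B$, the form $\bar\partial v^H$ on $X_0$ is not $\D$ of a complex-valued
function. This property is preserved when we add to $\Omega$ the $dd^c$ of a function
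vanishing on $X_0$. It holds if $T_0B\to H^1(X_0,TX_0)$ is injective. When $\Omega$
is the curvature of a line bundle, it is the injectivity of the Kodaira--Spencer map
of the polarised family. In particular it holds in the setting of \cite{DS}.

Let $T\subset K_p$ be the torus in the theorem. Up to conjugacy only finitely many
tori occur near $X_0$, so we fix $T$ and replace $B$ by $B^T$. The spaces
$\bt\subset\bk$ now consist of Hamiltonians for $\Omega$ on $\Y$, which we identify
with their restrictions to $X_0$. Let $Z$ be the component of $\Y^T$ through $p$, and
$Y_q$ the blowup at $q$ of the fibre through $q$. Write $u_B$ for the vector field on
$B$ induced by $u$.

We will choose a small $\delta>0$, independent of $p$ and $\epsilon$, and work over
$\{|b'|\leq\delta\}$. Assuming $|b|<\delta$, put
\[
U=\{g\in G:|gb|\leq\delta\}.
\]
The function $s\mapsto|\lambda_sb|^2$ is a positive combination of exponentials, so
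is convex. Hence $U$ retracts onto $K^T$ along the rays $k\lambda_s$. Integrating the
vector fields $u$ and $Ju$ along a path in $U$ therefore defines an isomorphism
$g:\Y_b\to\Y_{gb}$ that is independent of the path.

Formula \eqref{eq:flow} holds for $\Omega$, and so for the maps
$\lambda_s:\Y_{b'}\to\Y_{\lambda_sb'}$. Section \ref{sec:approx} and Proposition
\ref{prop:variation} use only this and the local structure of the fibre at $q$. They
apply as they stand, with $\Delta$ and $\Hess$ taken along the fibres, and with the
first term of $W_\ell(h,q)$ replaced by
\[
\sigma_\ell(h,b')=\int_{\Y_{b'}}h\,(\ell-S(\omega_{b'}))\,dV,\qquad b'=\pi(q).
\]
If $u_B$ vanishes identically, then $\sigma_\ell(h,\cdot)$ is constant, being a fibre
integral of equivariantly closed forms for a torus acting on each fibre. Corollary
\ref{cor:futaki} thus holds, with $\ell_0$ computed on $X_0$. So $\cK$ is defined on
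$U$ and satisfies \eqref{eq:dK}.

Relative K-stability implies the inequality in \eqref{eq:stable} for every
$u\in\mfk^T\setminus\mft$ such that $|\lambda_sb|$ is bounded for $s\geq0$. Indeed,
the proof of Proposition \ref{prop:kstable} needs only three additions. The limit
$q_u$ exists because $Ju$ is the gradient of a Hamiltonian for the K\"ahler metric
$\Omega+C\,dd^c|\pi|^2$. For rational $u$, we pull back $\Y$ along
$\zeta\mapsto\mu(\zeta)b$ over the unit disc, blow up the section $\mu(\zeta)p$, and
extend over $\C$ using the action. Finally, each weight of $T'$ occurring in $b$ is
either zero or strictly contracting for $Ju$, so the boundedness persists for nearby
$u'$.

The extremal field of $X_0$ acts trivially on $B$. The first lines of the proof of
Theorem \ref{thm:exist} therefore show that $\ell_0|_{X_0}=S(\omega)$, as we assume
from now on.

\subsection{The gluing argument}
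We begin with a familiar adjustment of $\Omega$; compare \cite{Sz10,Ortu}. For
$k\in\bk$ let $m_k$ be the fibrewise top-degree form $k\,dV$. On each fibre consider
the system
\[
\bigl(S(\omega_{b'}+dd^c\psi)-\ell_0^\psi\bigr)dV_\psi=m_f,\qquad
\int\psi\,m_k=0\quad\text{for all }k\in\bk ,
\]
for a $T$-invariant function $\psi$ and $f\in\bk$. On $X_0$ it has the solution
$(0,0)$, with invertible linearisation $(\phi,f)\mapsto(-\D^*\D\phi-f,\Pi\phi)$. The
implicit function theorem gives solutions $(\psi_{b'},f_{b'})$ depending smoothly on
$b'$ near the origin, and they are $K^T$-equivariant by uniqueness. We add $dd^c$ of
the resulting function to $\Omega$ and adjust the Hamiltonians accordingly, but we
keep the forms $m_k$ unchanged. In the new notation,
\begin{equation}\label{eq:background}
(S(\omega_{b'})-\ell_0)\,dV=m_{f_{b'}},\qquad f_0=0 .
\end{equation}

Now replace $f\,dV$ and $k\,dV$ by $m_f$ and $m_k$ in \eqref{eq:system}, and solve
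near $(\psi_q,f_{b'})$, where $b'=\pi(q)$. By \eqref{eq:background}, the error at this
point is again $O(\epsilon^{5/3})$. The linearisation gains the single term
$(m_{f_{b'}}/dV_{\psi_q})\Delta\phi$, whose operator norm is $O(|f_{b'}|)$.
Proposition \ref{prop:inverse} then holds for all small $\epsilon$ and $|b'|$. Indeed,
in the argument by contradiction we may let $\pi(q_j)\to0$, and we reach the same
three limiting problems. So Theorem \ref{thm:gluing} holds for small $\delta$, with
$|f_q-f_{b'}|\leq C\epsilon^{5/3}$.

Thus $\Phi$ is defined on $U$, the difference $\Phi-\cK$ is a bounded function of
$gp$, and \eqref{eq:dPhi} becomes
\begin{equation}\label{eq:dPhi2}
\dds\Phi(\lambda_sg)=-\int h\,m_{f_q}+O(\epsilon^{5/3}|h||f_q|)
=\sigma_{\ell_0}(h,gb)+O(\epsilon^{5/3}|h|).
\end{equation}
For small $\delta$ we have $\int f\,m_f\geq\frac12|f|^2$. As before, a critical point
of $\Phi$ in the interior of $U$ therefore gives an extremal metric.

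\subsection{The Kempf--Ness argument}

\begin{lemma}\label{lem:base}
There is a $c>0$ such that, if $|b'|$ and $|\ell-\ell_0|$ are small, then
\[
\dds\sigma_\ell(h,\lambda_sb')\geq c\,|u_B(b')|^2 .
\]
\end{lemma}

\begin{proof}
The left-hand side is the second derivative of $M(0,\phi_s)$ on $\Y_{b'}$. By
\eqref{eq:lin} and an integration by parts, it equals
\[
\|\D h\|^2_{L^2(\Y_{b'})}+\int_{\Y_{b'}}
\Bigl(Ju(h)-\tfrac1{4\pi}|\nabla h|^2\Bigr)(\ell-S(\omega_{b'}))\,dV,
\]
where $\D$ and $\nabla$ are taken along the fibre. The vertical part of $Ju$ is
$\frac1{4\pi}\nabla h$, and its horizontal part is the lift $Ju_B^H$. So the first
bracket equals $4\pi\Omega(u_B^H,Ju_B^H)=O(|u_B|^2)$, while the second is small. As
$Ju$ is holomorphic, $\D h$ is a fixed nonzero multiple of
$\bar\partial(Ju_B^H)^{1,0}$. By the Kodaira--Spencer hypothesis and continuity,
$\|\D h\|^2\geq2c|u_B|^2$ for some $c>0$.
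\end{proof}

Fix $\delta$ small enough for this lemma and for the gluing argument.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Differentiate \eqref{eq:split} along $Ju$, where the $V_i$ are now the weight
subbundles of the vertical tangent bundle. Measuring $u$ in a fixed K\"ahler metric
on $\Y$, we have $Ju(h)\geq c|u|^2-C|u_B|^2$. Together with Lemma \ref{lem:base} this
gives
\[
Ju(W(h,\cdot))\geq(c-Ca)|u_B|^2+(ca-Ct^n)|u|^2\geq0
\]
for small $\epsilon$. So $\cK$ is convex along rays. The set of $u\in\mfm$ with $\exp
Ju\in U$ is closed and star-shaped. Hence the limiting ray in the proof of Theorem
\ref{thm:exist} stays in $U$, and by stability it has positive slope. That proof now
shows that $\Phi$ attains a minimum on $U$.

It remains to exclude a minimum with $|gb|=\delta$. Let $\mathcal N$ be the null cone
of $G$, and let $b'\in\mathcal N$ with $|b'|=\delta$. The Hilbert--Mumford criterion
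gives $u\in\mfk^T$ with $\lambda_sb'\to0$ as $s\to\infty$, and we take $|h|=1$. By
Lemma \ref{lem:base}, $\sigma_{\ell_0}(h,\lambda_sb')$ increases strictly to
$\sigma_{\ell_0}(h,0)=0$. Thus
\[
\dds|\lambda_sb'|^2<0\qquad\text{and}\qquad\sigma_{\ell_0}(h,b')<0 .
\]
Both conditions are open in $b'$. By compactness, there are $c'>0$ and a
neighbourhood $O$ of $\mathcal N\cap\{|b'|=\delta\}$ in the sphere, such that each
$b'\in O$ admits an $h$ of norm one satisfying the first inequality and
$\sigma_{\ell_0}(h,b')<-c'$.

The cone $\mathcal N$ is the common zero set of finitely many invariant polynomials.
So if $b$ is close enough to the origin, then $G\cdot b$ meets the sphere only inside
$O$. For small $\epsilon$, \eqref{eq:dPhi2} then shows that at each $g$ with
$|gb|=\delta$ the function $\Phi$ strictly decreases in some direction pointing into
$U$. The minimum is therefore interior, and gives an extremal metric on $\Bl_p\Y_b$.
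\end{proof}

\end{document}
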